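\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\thi}{thi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\len}{length}

\title{Thick Hopf links in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far apart linked curves can lie in the round three-sphere. Kusner conjectured in 2002 that the thickest link of $n$ components consists of the Hopf fibres over an optimal packing of $n$ discs in the two-sphere. For links of the Hopf type we prove this for $n=3$, and we prove it asymptotically as $n\to\infty$.

The first result comes from comparing a link with its antipodal image: the three mutual distances of curves with odd linking numbers add up to at most $\pi$. The method works in higher dimensions, where it shows that a closed hypersurface of thickness greater than $\pi/6$ has total Betti number at most four. These constants are sharp. The second result combines a helicity estimate with Thue's packing theorem, and shows in addition that the thickest links approach a Hopf fibration.
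\end{abstract}

\keywords{Gehring link problem, thickness, self-contact, quadrisecant, helicity, Hopf fibration}
\subjclass[2020]{57K10, 49Q10, 53A04, 52C17}
\maketitle

\section{Introduction}

The geometry of ropes that cannot pass through one another has become a substantial subject. Length minimizers of given thickness are known to exist in every link type~\cite{CKS}, their contact forces obey a balance criterion~\cite{CFKSW}, and lines that meet a knot four times give good lower bounds on its length~\cite{DDS}.

Exact solutions are nevertheless rare. The constraint is not convex, and it acts between points that are far apart along the rope, so that balance of forces says little about global optimality. In the classical solved cases, such as Gehring's two linked circles and the chains of~\cite{CKS}, each component can be estimated on its own.

In the unit sphere $S^3$ there is a family of natural candidates in which all components interact. The sphere sets a length scale, so one may simply ask for the thickest link of a given type. The fibres of the Hopf map $S^3\to S^2$ are pairwise linked great circles. If $n$ points of $S^2$ are placed with the largest possible minimal distance $\delta_n$, then their fibres form a link of thickness
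\begin{equation}\label{def:h}
h_n=\delta_n/4;\qquad\text{in particular}\quad h_2=\pi/4,\quad h_3=\pi/6 .
\end{equation}
Kusner~\cite[Conjecture~1.5]{Kusner} conjectured that no $n$-component link is thicker. Some linking has to be assumed, since $n$ small unlinked circles reach a thickness of order $n^{-1/3}$, while $h_n$ is of order $n^{-1/2}$. The basic case is that of links of \emph{Hopf type}, meaning those isotopic to a union of Hopf fibres.

For $n=2$ the conjecture is true. Kusner~\cite{Kusner} bounded the thickness of non-split links by $\pi/4$. The spherical form of Gehring's problem, treated by Ge~\cite{Ge}, needs no assumption on curvature: two linked sets in a sphere satisfy
\begin{equation}\label{eq:two}
d(A_1,A_2)\le \pi/2 .
\end{equation}
We know of no earlier proof of the conjectured bound for any $n\ge3$, nor of its asymptotic form.

\medskip

The present paper deals with the two ends of this range, and with the following questions.
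\begin{enumerate}
\item How far apart can three linked curves be? Is $h_3$ the largest thickness of a three-component link of Hopf type?
\item What remains true when linking numbers vanish, as they do for the Borromean rings?
\item Is there a second threshold below \eqref{eq:two}, above which only the simplest linking can occur?
\item Is $h_n$ asymptotically optimal, and what do the thickest links look like for large $n$?
\end{enumerate}

\section{Results}

The answer to the first question is the sharp inequality
\begin{equation}\label{eq:main}
d(A_1,A_2)+d(A_2,A_3)+d(A_3,A_1)\le\pi
\end{equation}
(Theorem~\ref{thm:three}). It holds for any three closed curves in $S^3$ with odd pairwise linking numbers. More generally it holds as soon as at least two of the linking numbers are non-zero and at least one is odd or zero. The curves need only be continuous, and the same statement is true for $(k-1)$-dimensional cycles in $S^{2k-1}$. It follows that the largest thickness of a three-component link of Hopf type is exactly $\pi/6$ (Corollary~\ref{cor:kusner}).

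Behind \eqref{eq:main} lies an arc of a great circle, of length less than $\pi$, that leaves one of the curves, meets the other two, and returns to the first. Such \emph{quadrisecants} go back to Pannwitz~\cite{Pannwitz}; see also~\cite{MM,Kuperberg}, and~\cite{DDS} for their use in thickness estimates. Closest to our count of them (Theorem~\ref{thm:quad}) is the work of J.~Viro~\cite{Viro}, who estimates the number of lines through four curves in affine or projective three-space by a quadratic expression in linking numbers. On the sphere only short arcs are of use, and the count of these involves one more quantity, the linking number of a curve with its own antipodal image. That number is always even, and the inequality results from a clash of parities.

\medskip

When linking numbers vanish we use the thickness itself. Theorem~\ref{thm:homotopy} states that a three-component link of thickness greater than $\pi/6$ is link-homotopic to a split link, unless its three linking numbers are all even and non-zero. Kusner's bound therefore also holds for the Borromean rings.

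\medskip

The second threshold is $\pi/3$, in every dimension. If two compact subsets of a sphere are more than $\pi/3$ apart, then the linking form between their homology groups has rank at most one (Theorem~\ref{thm:rank}). Hence a closed connected hypersurface of thickness greater than $\pi/6$ has total Betti number at most four (Corollary~\ref{cor:hyp}). Cartan's isoparametric hypersurface in $S^4$ shows that $\pi/6$ cannot be lowered.

\medskip

For large $n$ a different argument is needed. Let $t_n$ be the supremum of the thickness over all oriented $n$-component links whose linking numbers are all positive. Theorem~\ref{thm:many} states that
\begin{itemize}
\item $t_n/h_n\to1$, that is, $n t_n^2\to\pi/\sqrt{12}$;
\item the tangent measures of nearly optimal links converge, along subsequences, to a Hopf vector field.
\end{itemize}
The proof starts from Arnold's inequality between helicity and energy~\cite{Arnold}, whose relevance to thick tubes is familiar from~\cite{FH,CDG}. Combined with the volume of the tubes, this inequality gives the constant $1$ in place of $\pi/\sqrt{12}$. To reach the sharp constant we do not need to know how densely curved tubes can be packed. Only their \emph{signed} flux matters, and that is governed by the packing of discs in the plane.

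\medskip

Three things are not decided here: the exact value of $t_n$ for any given $n\ge4$; the case of three even non-zero linking numbers, where we only obtain the thickness bound $\pi/5$ (Remark~\ref{rem:even}); and the case of non-split links that become split under link homotopy.

\section{Problem setting: thickness and linking}
\label{sec:setting}

Throughout, $S^m$ is the unit sphere of $E=\R^{m+1}$, and $d$ is the spherical distance. We write $P^*=-P$ for the antipodal image of a set, and $\alpha^*$ for that of a homology class.

\subsection{Thickness}

A link is a finite union of disjoint embedded closed $C^1$ curves in $S^3$. The \emph{thickness} $\thi(L)$ of a closed submanifold $L\subset S^m$ is the supremum of those $r$ for which every point at distance less than $r$ from $L$ has a unique nearest point in $L$.

Let $L$ be a link with at least two components and thickness $r>0$. The midpoint of a shortest arc between different components has two nearest points. Different components are therefore at least $2r$ apart, and $r\le\pi/2$. We shall also use the following property:
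\begin{equation}\label{eq:T}
\text{points of $L$ at distance less than $2r$ are joined by a subarc of length at most $\pi r$.}
\end{equation}
Indeed, a point $x\in\R^4$ at Euclidean distance less than $\sin r$ from $L$ satisfies $d(x/|x|,L)<r$, so $L$ has Euclidean reach at least $\sin r$. In a closed set of reach at least $R$, two points with $|p-q|<2R$ are joined within the set by a path of length at most $2R\arcsin(|p-q|/2R)$; see~\cite[Theorem~1]{BLW}. This gives~\eqref{eq:T}.

\subsection{Hopf fibres}

The Hopf map $\eta:S^3\to S^2$ satisfies $d(x,\eta^{-1}(p))=\frac12 d(\eta(x),p)$, and a point within distance less than $\pi/2$ of a great circle has only one nearest point on it. The fibres over a finite set with minimal distance $\delta$ thus have thickness $\delta/4$, as stated in~\eqref{def:h}. With suitable orientations their linking numbers all equal $1$. The classical asymptotic formula $n\delta_n^2\to8\pi/\sqrt3$ (see~\cite{HW,FT}) becomes
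\begin{equation}\label{eq:hasym}
n h_n^2\longrightarrow \pi/\sqrt{12}.
\end{equation}
A \emph{Hopf field} is the unit tangent field of the fibres of $\eta$, or its image under an isometry of $S^3$.

\subsection{Linking numbers as degrees}

We use singular homology with coefficients in $\Z$ or in a field. For a non-empty compact set $P\subset S^m$ let $CP=\{\lambda p:\lambda\ge0,\ p\in P\}$ be the cone over $P$. Since $CP$ is contractible, each reduced class $\alpha\in\tilde H_i(P)$ is the boundary of a unique class
\[
\hat\alpha\in H_{i+1}(CP,CP\setminus0).
\]
If $P$ and $Q$ are disjoint, then the map
\[
D:CP\times CQ\to E,\qquad D(p,q)=p-q,
\]
vanishes only at the origin. For $\alpha\in\tilde H_i(P)$ and $\beta\in\tilde H_j(Q)$ the linking number is given by
\begin{equation}\label{def:lk}
D_*(\hat\alpha\times\hat\beta)=\lk(\alpha,\beta)\,[E],
\end{equation}
where $[E]$ generates $H_{m+1}(E,E\setminus0)$. It is zero unless $i+j=m-1$. Formula~\eqref{def:lk} is the intersection number of the two cones, so it agrees with the usual linking number up to a sign that depends only on the dimensions. In particular $\lk(\beta,\alpha)=\pm\lk(\alpha,\beta)$.

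\begin{lemma}\label{lem:half}
Let $P,Q\subset S^m$ be disjoint compact sets that carry classes with non-zero linking number. If $z\in S^m$ satisfies $z\notin P$ and $-z\notin Q$, then there are $p\in P$ and $q\in Q$ such that $z,p,q,-z$ lie in this order on a half great circle.
\end{lemma}

\begin{proof}
Suppose that $z$ is not a value of $D$. By homogeneity, $D$ then maps into the pair
\[
\bigl(E\setminus\{\lambda z:\lambda>0\},\ E\setminus\{\lambda z:\lambda\ge0\}\bigr).
\]
Both sets are star-shaped about $-z$, so all linking numbers vanish, contrary to the hypothesis.

Hence $p=z+q$ for some $p\in CP$ and $q\in CQ$. Here $q\ne0$ because $z\notin P$. The vector $q$ is not a negative multiple of $z$ because $-z\notin Q$, and not a positive multiple because $P\cap Q=\emptyset$. Thus $z$ and $q$ are independent, and $p/|p|$ lies on the shortest arc from $z$ to $q/|q|$.
\end{proof}

\section{The quadrisecant identity}
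\label{sec:quad}

\begin{theorem}\label{thm:quad}
Let $P,Q,R,S\subset S^m$ be compact sets with
\[
P\cap Q=Q\cap R=R\cap S=P\cap S^*=\emptyset ,
\]
and let $\alpha,\beta,\gamma,\sigma$ be homogeneous reduced homology classes of $P,Q,R,S$, respectively. Assume that no great-circle arc of length less than $\pi$ meets $P,Q,R,S$ in this order. Then
\begin{equation}\label{eq:identity}
\lk(\alpha,\beta)\,\lk(\gamma,\sigma)=\pm\lk(\beta,\gamma)\,\lk(\alpha,\sigma^*).
\end{equation}
In particular, \eqref{eq:identity} holds if $d(P,Q)+d(Q,R)+d(R,S)\ge\pi$.
\end{theorem}

\begin{proof}
Put $K=CP\times CQ\times CR\times CS$. For $t\in[0,1]$ define $F_t,G_t:K\to E\times E$ by
\begin{align*}
F_t(p,q,r,s)&=(p-q+tr,\ tq-r+s),\\
G_t(p,q,r,s)&=(p+s,\ q-r+ts).
\end{align*}
We claim that all these maps vanish only at the origin.

At a zero of $G_t$ we have $p=s=0$, since $P\cap S^*=\emptyset$, and then $q=r=0$, since $Q\cap R=\emptyset$. This also covers $F_1$, because $G_1$ is the composition of $F_1$ with the linear isomorphism $(u,v)\mapsto(u+v,v)$. For $F_0$ the claim follows from $P\cap Q=R\cap S=\emptyset$.

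Now let $0<t<1$. At a zero of $F_t$,
\begin{equation}\label{eq:zero}
q=\frac{p+ts}{1-t^2},\qquad r=\frac{tp+s}{1-t^2}.
\end{equation}
If $p=0$, then $r$ is a positive multiple of $s$, so both vanish, and so does $q$. The case $s=0$ is symmetric. Suppose that $p$ and $s$ are both non-zero. They do not have opposite directions, since $P\cap S^*=\emptyset$. Nor do they have the same direction, since $q$ would share it. They are therefore independent, and \eqref{eq:zero} shows that the directions of $p,q,r,s$ lie in this order on the shortest arc from $p/|p|$ to $s/|s|$. This was excluded, and the claim is proved.

It follows that $F_t$ and $G_t$ are homotopies of maps of pairs
\[
(K,K\setminus0)\to(E\times E,(E\times E)\setminus0),
\]
so $F_0$ and $G_0$ send $\hat\alpha\times\hat\beta\times\hat\gamma\times\hat\sigma$ to the same class. We have
\[
F_0=(p-q,\ -(r-s)),\qquad G_0=(p-(-s),\ q-r).
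\]
By \eqref{def:lk}, and by naturality and graded commutativity of the cross product, the two images are
\[
\pm\lk(\alpha,\beta)\lk(\gamma,\sigma)\,[E]\times[E]
\quad\text{and}\quad
\pm\lk(\alpha,\sigma^*)\lk(\beta,\gamma)\,[E]\times[E].
\qedhere
\]
\end{proof}

\section{Three components}
\label{sec:three}

In this section $k\ge2$, and a \emph{cycle} is a continuous map of a closed oriented smooth $(k-1)$-manifold into $S^{2k-1}$. We use the same letter for a cycle, its image, and the integral class that it carries. For $k=2$ every closed curve in $S^3$ is a cycle.

\begin{theorem}\label{thm:three}
Let $A_1,A_2,A_3$ be pairwise disjoint cycles in $S^{2k-1}$. Assume that at least two of their three linking numbers are non-zero, and that at least one is odd or zero. Then
\[
d(A_1,A_2)+d(A_2,A_3)+d(A_3,A_1)\le\pi .
\]
\end{theorem}

Besides Theorem~\ref{thm:quad} the proof needs one fact, which we verify afterwards.

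\begin{lemma}\label{lem:parity}
If $A$ is a smooth cycle with $A\cap A^*=\emptyset$, then $\lk(A,A^*)$ is even.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that the sum exceeds $\pi$. This inequality and the linking numbers $\ell_{ij}=\lk(A_i,A_j)$ are preserved by uniformly small perturbations. Since $2(k-1)<2k-1$, Whitney's theorem allows us to assume that each $A_i$ is smooth and projects to an embedding in $\R P^{2k-1}$. Then $A_i\cap A_i^*=\emptyset$, and $s_i=\lk(A_i,A_i^*)$ is even.

Let $\{i,j,l\}=\{1,2,3\}$. Theorem~\ref{thm:quad}, applied to $A_i,A_j,A_l,A_i$, gives
\begin{equation}\label{eq:rel}
\ell_{ij}\,\ell_{il}=\pm\,\ell_{jl}\,s_i .
\end{equation}
If $\ell_{jl}=0$, then a second linking number vanishes, contrary to the hypothesis. So all three are non-zero. Multiply \eqref{eq:rel} by the same relation with $i$ and $j$ exchanged, and cancel $\ell_{il}\ell_{jl}$. The result is
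\[
\ell_{ij}^2=\pm s_is_j .
\]
All three linking numbers are thus even and non-zero, which again contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Let $a:M\to S^{2k-1}$ be the cycle, and consider
\[
\Phi:\bigl((0,\infty)\times M\bigr)^2\to\R^{2k},\qquad
\Phi(\lambda,x,\mu,y)=\lambda a(x)+\mu a(y).
\]
The cone $CA$ is a null set, so $\Phi$ has a regular value $z\notin CA$. Since $A\cap A^*=\emptyset$, we have $|\Phi|\ge c(\lambda+\mu)$ for some $c>0$. Since $z\notin CA$, the numbers $\lambda$ and $\mu$ stay away from zero on $\Phi^{-1}(z)$. This fibre is therefore finite, and by \eqref{def:lk} its signed cardinality is $\pm\lk(A,A^*)$.

Exchanging $(\lambda,x)$ and $(\mu,y)$ is an involution of the fibre. It has no fixed point, because a fixed point would be mapped into $CA$. Hence the cardinality is even.
\end{proof}

\begin{corollary}\label{cor:kusner}
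A three-component link in $S^3$ whose linking numbers satisfy the hypothesis of Theorem~\ref{thm:three} has thickness at most $\pi/6$. In particular, the largest thickness of a three-component link of Hopf type is $h_3=\pi/6$.
\end{corollary}

\begin{proof}
Each of the three distances is at least twice the thickness. The value $\pi/6$ is attained by the fibres over three equally spaced points of a great circle of $S^2$.
\end{proof}

Two examples show how much room there is in Theorem~\ref{thm:three}.

\medskip
\noindent\textbf{Example 1: equality.}
Let $d_{12},d_{23},d_{31}\in(0,\pi/2]$ have sum $\pi$. Put $\theta_1=0$, $\theta_2=d_{12}$, $\theta_3=d_{12}+d_{23}$, and
\[
A_j=\{(x\cos\theta_j,\ x\sin\theta_j):x\in S^{k-1}\}.
\]
Any two of these great spheres span complementary subspaces, so they have linking number $\pm1$. Their distances are $\arccos|\cos(\theta_i-\theta_j)|=d_{ij}$. Consequently, for odd linking numbers, \eqref{eq:two} and \eqref{eq:main} are the only restrictions on the lower bounds that can be prescribed for the three distances.

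\medskip
\noindent\textbf{Example 2: one non-zero linking number.}
Take two linked cycles in a very small ball, and a third cycle in the antipodal ball. The sum of the distances is close to $2\pi$.

\begin{remark}\label{rem:even}
We do not know whether \eqref{eq:main} can fail when all three linking numbers are even and non-zero. In that case the least of the three distances, $d_0$, is still at most $2\pi/5$. To see this, recall that $d_0\le\pi/2$ by \eqref{eq:two}, and take $z\in A_3$. Lemma~\ref{lem:half}, applied to $A_1$ and $A_2$ in both orders, shows that $-z$ lies within $\pi-2d_0$ of each of them. Hence $d_0\le2(\pi-2d_0)$.
\end{remark}

\section{Vanishing linking numbers}
\label{sec:homotopy}

A \emph{link homotopy} is a deformation in which each component may pass through itself, but not through the others. It is the natural equivalence relation for Gehring's problem~\cite{CFKSW}.

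\begin{theorem}\label{thm:homotopy}
Let $L\subset S^3$ be a three-component link with $\thi(L)>\pi/6$. Then either $L$ is link-homotopic to a split link, or its three linking numbers are all even and non-zero.
\end{theorem}

For a component $B$ of $L$ let $N_B$ be its open neighbourhood of radius $\pi/6$. This is a solid torus that misses the other components. We begin with a lemma; the alternative in its proof, between a disc of chords and a loop of trisecants, is that of Pannwitz~\cite{Pannwitz}.

\begin{lemma}\label{lem:peripheral}
Let $L=A\cup B\cup C$ have thickness greater than $\pi/6$. Then $A$ is freely homotopic in $S^3\setminus(B\cup C)$ to a constant loop, to a loop in $N_B\setminus B$, or to a loop in $N_C\setminus C$.
\end{lemma}

\begin{proof}
Perturb $A$ so that $A\cap A^*=\emptyset$, keeping the distances between components greater than $\pi/3$. Parametrize it by $a:\R/\Z\to S^3$. To each point $z=(t,u)$ of the annulus $Z=\R/\Z\times[0,1]$ assign the shortest arc $c_z:[0,1]\to S^3$ from $a(t)$ to $a(t+u)$, traversed at constant speed. These chords depend continuously on $z$, have length less than $\pi$, and reduce to points on $\partial Z$.

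Let $Z_B$ and $Z_C$ be the sets of those $z$ whose chords meet $B$ and $C$, respectively. They are compact and miss $\partial Z$. They are also disjoint, since a chord that meets both $B$ and $C$ would be longer than $\pi$.

Suppose first that a path in $Z\setminus(Z_B\cup Z_C)$ joins $u=0$ to $u=1$. Its chords sweep out a singular disc in $S^3\setminus(B\cup C)$. The boundary of this disc runs along $A$ with degree $\pm1$, so $A$ is null-homotopic.

Otherwise $Z_B\cup Z_C$ separates the two boundary circles. By Janiszewski's theorem one of the two sets does so on its own, say $Z_B$. Every neighbourhood of $Z_B$ then contains a loop that is homotopic to the core of $Z$, namely a suitable boundary curve of a polygonal neighbourhood.

Let $I(z)$ be the set of $v\in[0,1]$ such that
\begin{itemize}
\item $c_z([0,v])$ misses $B\cup C$, and
\item the part of $c_z$ between the parameters $v$ and $1/2$ lies in $N_B$.
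\end{itemize}
This set is an interval, and for fixed $v$ the condition $v\in I(z)$ is open in $z$. If $z\in Z_B$, then the first point of $B$ on $c_z$ is more than $\pi/3$ from both ends, and hence less than $\pi/6$ from the midpoint. Any $v$ just before this point belongs to $I(z)$. A partition of unity now gives a continuous choice $v(z)\in I(z)$ on a neighbourhood of $Z_B$.

Let $z$ run through a loop in this neighbourhood that is homotopic to the core. The arcs $c_z([0,v(z)])$ form a homotopy in $S^3\setminus(B\cup C)$ from a loop of degree one on $A$ to a loop in $N_B\setminus B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Assume that the linking numbers are not all even and non-zero. By Corollary~\ref{cor:kusner} at most one of them is non-zero, so we may label the components in such a way that $\lk(A,B)=\lk(A,C)=0$. If $A$ is null-homotopic in $S^3\setminus(B\cup C)$, then there is nothing more to prove.

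If not, we may assume by Lemma~\ref{lem:peripheral} that $A$ is homotopic to a loop in $N_B\setminus B$. Since $\lk(A,B)=0$, this loop is homotopic to a power $\lambda^j$ of the zero-framed longitude $\lambda$ of $B$, and $j\ne0$. From
\[
0=\lk(A,C)=j\lk(B,C)
\]
we see that all three linking numbers vanish.

Such links are classified up to link homotopy by Milnor's triple linking number $\mu\in\Z$; see~\cite{Milnor}. This number changes sign when two components are exchanged. It is the exponent of $A$ as a power of the commutator of the two meridians, modulo the third term of the lower central series of $\pi_1(S^3\setminus(B\cup C))$. Hence $\mu(A,B,C)=j\,\mu(\lambda,B,C)$. An isotopy supported in $N_B$ exchanges the parallel curves $\lambda$ and $B$, so that $\mu(\lambda,B,C)=-\mu(\lambda,B,C)=0$. Thus $L$ is link-homotopic to the unlink.
\end{proof}

\section{The linking form has rank at most one}
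\label{sec:rank}

We return to two sets, now in a sphere of any dimension, and take coefficients in an arbitrary field.

\begin{theorem}\label{thm:rank}
Let $X,Y\subset S^m$ be non-empty compact sets with $d(X,Y)>\pi/3$. Then the bilinear form $\lk$ on $\tilde H_*(X)\times\tilde H_*(Y)$ has rank at most one.
\end{theorem}

\begin{proof}
Assume that the form is not zero. We first show that $X\cap Y^*=\emptyset$. If $z\in X$ and $-z\in Y$, then Lemma~\ref{lem:half} with $(P,Q)=(Y,X)$ gives a half great circle that meets $X,Y,X,Y$ in this order. This is impossible, because $3\,d(X,Y)>\pi$.

The form is the direct sum of pairings between $\tilde H_i(X)$ and $\tilde H_{m-1-i}(Y)$. If its rank were at least two, there would be homogeneous classes $\alpha,\gamma$ of $X$ and $\beta,\sigma$ of $Y$ with
\[
\lk(\alpha,\beta)=\lk(\gamma,\sigma)=1,\qquad \lk(\gamma,\beta)=0 .
\]
Theorem~\ref{thm:quad}, applied to $X,Y,X,Y$, would then give $1=0$.
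\end{proof}

\begin{corollary}\label{cor:hyp}
Let $M\subset S^m$, $m\ge2$, be a closed connected smooth hypersurface with $\thi(M)>\pi/6$. Then, over every field, the Betti numbers of $M$ add up to at most four. In particular a surface of genus at least two in $S^3$ has thickness at most $\pi/6$.
\end{corollary}

\begin{proof}
Choose $\rho$ with $\pi/6<\rho<\thi(M)$. Let $X$ and $Y$ be the sets of points at distance at least $\rho$ from $M$ on its two sides. Then $d(X,Y)\ge2\rho>\pi/3$. Moving along normal geodesics shows that $X\cup Y$ is a deformation retract of $S^m\setminus M$, and that $Y$ is a deformation retract of $S^m\setminus X$.

By Alexander duality the linking form of $X$ and $Y$ is non-degenerate. Theorem~\ref{thm:rank} therefore shows that $\tilde H_*(X)$ and $\tilde H_*(Y)$ have dimension at most one. Alexander duality for $M$ gives
\[
\dim H_*(M)=\dim H_*(X\cup Y)=2+\dim\tilde H_*(X)+\dim\tilde H_*(Y)\le4 .
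\qedhere
\]
\end{proof}

Neither constant can be improved.

\medskip
\noindent\textbf{Example 3: rank two at distance $\pi/3$.}
Let $X$ consist of three equally spaced points on a great circle of $S^m$, and let $Y$ be the set of points with more than one nearest point in $X$. Then $d(X,Y)=\pi/3$. The complement of $Y$ has three components, each containing one point of $X$, so the linking form has rank two.

\medskip
\noindent\textbf{Example 4: Cartan's hypersurface.}
The isoparametric family in $S^4$ with three distinct principal curvatures~\cite{Cartan} fills the region between two Veronese surfaces at distance $\pi/3$. Its middle member has thickness $\pi/6$. It is the manifold of complete flags in $\R^3$, whose Betti numbers modulo two are $1,2,2,1$.

\section{Many components}
\label{sec:many}

Call an oriented link in $S^3$ \emph{positively linked} if any two of its components have positive linking number, and recall that $t_n$ is the supremum of the thickness over such links with $n$ components. We write $\tau\,ds$ for the $\R^4$-valued measure given by the unit tangent and the arc length of a link, and $dx$ for the volume measure of $S^3$.

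\begin{theorem}\label{thm:many}
We have
\[
\lim_{n\to\infty}n\,t_n^2=\frac{\pi}{\sqrt{12}},\qquad\text{and hence}\qquad \lim_{n\to\infty}\frac{t_n}{h_n}=1 .
\]
Let $L_n$ be positively linked, with $n$ components and $\thi(L_n)/h_n\to1$. Then every subsequence has a further subsequence along which $n^{-1}\tau\,ds$ converges weakly to $\pi^{-1}\xi\,dx$ for some Hopf field $\xi$.
\end{theorem}

We use two standard facts about $S^3$. First, there is a Gauss kernel $G(x,y)$, a bilinear form on $T_xS^3\times T_yS^3$ that is continuous off the diagonal and satisfies $|G(x,y)|\le C\,d(x,y)^{-2}$. For disjoint closed curves
\[
\lk(A,B)=\int_A\int_B G(\tau,\tau')\,ds'\,ds ,
\]
and for a bounded divergence-free field $V$ the same kernel gives the helicity,
\[
H(V):=\iint G\bigl(V(x),V(y)\bigr)\,dx\,dy=\int V\cdot\curl^{-1}V\,dx ;
\]
see~\cite{DG,Vogel}. Second, on divergence-free fields the operator $\curl$ has the eigenvalues $\pm2,\pm3,\dots$, and the eigenvalue $2$ has multiplicity three~\cite{Baer}. Its eigenspace consists of constant multiples of Hopf fields. This gives Arnold's inequality
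\begin{equation}\label{eq:arnold}
H(V)\le\frac12\int|V|^2\,dx ,
\end{equation}
with equality only if $V$ is a constant multiple of a Hopf field.

Below, $C$ denotes absolute constants. Note that property~\eqref{eq:T} passes to sublinks. It implies that a ball of radius $r/2$ contains length at most $2\pi r$ of the link. By covering with such balls we obtain
\begin{equation}\label{eq:mass}
r^2\len\bigl(L\cap B(x,\rho)\bigr)\le C\rho^3\qquad\text{for all }\rho\ge r .
\end{equation}
In particular $r^2\len(L)\le C$.

\begin{lemma}\label{lem:flux}
Let $L_n$ be oriented links that satisfy \eqref{eq:T} with $r=r_n\to0$. Then a subsequence of the measures $r_n^2\,\tau\,ds$ converges weakly. Every such limit has the form $V\,dx$, where $V$ is a divergence-free vector field on $S^3$ with
\[
|V|\le1/\sqrt{12}\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mass} the measures are bounded, and every weak limit has a bounded density $V$. This density is tangent to $S^3$, and it is divergence-free because the curves are closed.

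Fix a unit vector $e\in\R^4$, and put $f(x)=x\cdot e$ and $\Sigma_t=\{x\in S^3:f(x)=t\}$. Let $\varphi\ge0$ be smooth, with compact support in $S^3\setminus\{\pm e\}$. For almost every $t$ the link crosses $\Sigma_t$ transversally in finitely many points. If $\epsilon(x)=\pm1$ denotes the sign of $\tau\cdot e$ at a crossing, then
\begin{equation}\label{eq:area}
\int_{L_n}\varphi\;\tau\cdot e\,ds=\int_{-1}^1\ \sum_{x\in L_n\cap\Sigma_t}\epsilon(x)\varphi(x)\,dt .
\end{equation}

The signs alternate along each component. Pair a positive crossing with the next crossing on its component whenever that one follows within arc length $\pi r_n$. Let $U_{n,t}$ be the set of positive crossings that remain unpaired. Its points are at least $2r_n$ apart. Otherwise, by \eqref{eq:T}, a subarc of length at most $\pi r_n$ would run forward from one of them to another, and the first would have been paired.

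Each pair contributes at most $\pi r_n\|\nabla\varphi\|_\infty$ to the sum in \eqref{eq:area}, and unpaired negative crossings contribute at most zero. Since $\int\#(L_n\cap\Sigma_t)\,dt\le\len(L_n)\le Cr_n^{-2}$, we find
\[
r_n^2\int_{L_n}\varphi\;\tau\cdot e\,ds\le\int_{-1}^1 r_n^2\sum_{x\in U_{n,t}}\varphi(x)\,dt+Cr_n\|\nabla\varphi\|_\infty .
\]

By Thue's theorem~\cite{FT}, a $2r$-separated set in the plane has asymptotically at most one point per area $\sqrt{12}\,r^2$. Cutting $\Sigma_t$ into small, nearly planar pieces therefore gives
\[
\limsup_{n\to\infty}\ r_n^2\sum_{x\in U_{n,t}}\varphi(x)\le\frac1{\sqrt{12}}\int_{\Sigma_t}\varphi .
\]
The quantities on the left are bounded uniformly in $n$ and $t$, because the spheres $\Sigma_t$ that meet the support of $\varphi$ have radii bounded away from zero. By Fatou's lemma and the coarea formula,
\[
\int\varphi\;V\cdot e\,dx\le\frac1{\sqrt{12}}\int\varphi\,|\nabla f|\,dx\le\frac1{\sqrt{12}}\int\varphi\,dx .
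\]
So $V\cdot e\le1/\sqrt{12}$ almost everywhere. It remains to let $e$ run through a countable dense set of unit vectors.
\end{proof}

\begin{lemma}\label{lem:helicity}
In the situation of Lemma~\ref{lem:flux}, let $A_{n,i}$ be the components of $L_n$. Assume that $r_n^2\,\tau\,ds\to V\,dx$ weakly, and that $r_n^2\max_i\len(A_{n,i})\to0$. Then
\[
r_n^4\sum_{i\ne j}\lk(A_{n,i},A_{n,j})\longrightarrow H(V).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Write $G=G_1+G_2$, where $G_1$ is continuous, and where $G_2$ is supported in $\{d(x,y)\le\varepsilon\}$ and satisfies $|G_2|\le|G|$.

By weak convergence, $r_n^4\int_{L_n}\int_{L_n}G_1(\tau,\tau')$ tends to $\iint G_1(V,V)$. The pairs of points on a common component may be omitted from this integral, since they contribute at most
\[
\|G_1\|_\infty\sum_i\bigl(r_n^2\len(A_{n,i})\bigr)^2\le C\|G_1\|_\infty\,r_n^2\max_i\len(A_{n,i})\longrightarrow0 .
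\]

Points on different components are at least $2r_n$ apart. For such pairs, \eqref{eq:mass} shows that the shell $\rho/2<d(x,y)\le\rho$ contributes at most $C\rho$ to $r_n^4\iint|G_2|$. Summing over dyadic $\rho\le\varepsilon$ gives at most $C\varepsilon$. Since $V$ is bounded, also $\iint|G_2(V,V)|\le C\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Hopf fibres give $t_n\ge h_n$, so the lower bound is \eqref{eq:hasym}.

Let $L_n$ be positively linked, with $n$ components and thickness $r_n\ge h_n/2$. Then $\len(L_n)\le Cr_n^{-2}\le Cn$. Moreover $r_n\le Cn^{-1/3}$, because $S^3$ contains $n$ disjoint open balls of radius $r_n$.

Split $L_n$ into the sublink $L_n'$ of components of length at most $\sqrt n$ and the remainder $L_n''$. The remainder has at most $C\sqrt n$ components, so $L_n'$ has $n'=n-O(\sqrt n)$ components. Starting from any subsequence, pass to a further one along which the measures $r_n^2\,\tau\,ds$ of $L_n'$ and $L_n''$ converge to $V\,dx$ and $W\,dx$.

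Since $r_n^2\sqrt n\to0$, Lemma~\ref{lem:helicity} applies to $L_n'$. The sum of the linking numbers in that lemma is at least $n'(n'-1)$. Using \eqref{eq:arnold}, Lemma~\ref{lem:flux}, and the fact that $S^3$ has volume $2\pi^2$, we obtain
\begin{equation}\label{eq:chain}
\limsup_{n\to\infty}\,(n r_n^2)^2\le H(V)\le\frac12\int|V|^2\,dx\le\frac{\pi^2}{12}.
\end{equation}
Choosing $L_n$ with $r_n/t_n\to1$ proves the first assertion.

If $r_n/h_n\to1$, then $nr_n^2\to\pi/\sqrt{12}$, and equality holds throughout \eqref{eq:chain}. Hence $V=\xi/\sqrt{12}$ for a Hopf field $\xi$. Lemma~\ref{lem:flux} applies to $L_n$ with either orientation of $L_n''$, so that $|V\pm W|\le1/\sqrt{12}=|V|$ almost everywhere. This forces $W=0$. The measures $r_n^2\,\tau\,ds$ of the whole links therefore converge to $\xi\,dx/\sqrt{12}$, and division by $nr_n^2$ gives the second assertion.
\end{proof}

\end{document}
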